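\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\con}{\subseteq}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Shellable weakly compact sets]{Shellable weakly compact sets: exact constants and a topological classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all weakly compact sets homeomorphic to a given Eberlein compact space $K$ are shellable by reflexive Banach lattices if and only if $C(K)$ is isomorphic to some $c_0(\Gamma)$. In particular, the least cardinality of a non-shellable weakly compact set of finite Cantor-Bendixson rank is $\aleph_\omega$. We also compute, for all countable ordinals $\alpha$ and $\beta$, the best shelling constant for weakly compact copies of $\omega^\alpha+1$ in $C(\omega^\beta+1)$. It is finite precisely when $\min\{\alpha,\beta\}<\omega$ or $\max\{\alpha,\beta\}<\omega^2$. Both results extend a theorem of J. Lopez-Abad and P. Tradacete.
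\end{abstract}

\maketitle

\section{Introduction}

By the factorization theorem of W. Davis, T. Figiel, W. Johnson and A. Pe\l czy\'nski \cite{DFJP}, a weakly compact set can always be covered by an operator image of the unit ball of a reflexive space. C. Aliprantis and O. Burkinshaw \cite{AB} found conditions under which this space can be chosen to be a Banach lattice, and M. Talagrand \cite{T} proved that some condition is needed. Following J. Lopez-Abad and P. Tradacete \cite{LAT}, a subset $W$ of a Banach space $X$ is called \emph{shellable} (by reflexive Banach lattices) if $W\con T(B_E)$ for some reflexive Banach lattice $E$ and some operator $T:E\to X$. We write $\sh(W)$ for the infimum of the norms of these operators, with $\inf\emptyset=\infty$.

Talagrand's non-shellable set is a weakly compact copy of $\om^{\om^2}+1$ in $C(\om^\om+1)$. The main theorem of \cite{LAT} identifies the smallest example in $C[0,1]$. Countable weakly compact sets of finite Cantor-Bendixson rank are shellable, while $C(\om^{\om^2}+1)$, and hence $C[0,1]$, contains a non-shellable copy of $\om^\om+1$. That paper also gives sets of rank $n$ in the unit ball with $\sh(W)\ge n$. Here we extend this theorem in two directions.

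First, we replace $C[0,1]$ by an arbitrary separable space $C(\Omega)$, and we find the exact constant for every countable topological type (Theorem \ref{exact}). The supremum of $\sh(W)$ over the weakly compact copies of $\om^\alpha+1$ in the unit ball of $C(\om^\beta+1)$ is $2r(\alpha,\beta)+1$, where $r(\alpha,\beta)$ is given explicitly by \eqref{formula} below. All these copies are shellable if and only if
$$
\min\{\alpha,\beta\}<\om\qquad\text{or}\qquad \max\{\alpha,\beta\}<\om^2 .
$$
The second alternative is new, and it cannot be reached with unconditional bases. It shows that the examples of \cite{T} and \cite{LAT} are the only two minimal ones, when both the set and the ambient space are taken into account.

Second, we remove countability altogether (Theorem \ref{classification}). For an Eberlein compact space $K$, all weakly compact sets homeomorphic to $K$ are shellable if and only if $C(K)$ is isomorphic to some $c_0(\Gamma)$. This is also equivalent to the factorization of every weakly compact operator into $C(K)$ through a reflexive Banach lattice. Thus the isomorphism with $c_0$, which is the tool behind the positive result of \cite{LAT}, is necessary in full generality. Finite rank, on the other hand, stops being sufficient exactly at cardinality $\aleph_\om$, where there is a non-shellable set with empty third derivative. No additional set-theoretic axioms are used.

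The argument has three parts. For the upper bound of the constant we build a lattice out of Riesz products, guided by a stopping time argument on the Cantor-Bendixson ranks. For the lower bound we interlace the constructions of \cite{T} and \cite{LAT}, and we keep the idea from \cite{LAT} of using the weak Banach-Saks property of $L_1$. In the non-metrizable case we average along finite chains of elementary submodels. These are produced by the method of Davies trees (see \cite{SS}), and the averaging uses the compact families of C. Brech, J. Lopez-Abad and S. Todorcevic \cite{BLT}. Since such families do not exist on large cardinals, we also need a reflection argument. It rests on S. Shelah's revised GCH theorem \cite{Sh}, which was used in a similar spirit by M. Kojman \cite{Ko}.

\section{Preliminaries}

Banach spaces are real, compact spaces are non-empty and Hausdorff, and $\N=\{1,2,\dots\}$. We refer to \cite{LT} for Banach lattices. Two results of A. Grothendieck \cite{G} will be used freely. A bounded subset of $C(K)$ is weakly compact if and only if it is pointwise compact. A bounded subset $A$ of $\ell_\infty(B)$ is relatively weakly compact if and only if $\lim_n\lim_m a_n(b_m)=\lim_m\lim_n a_n(b_m)$ for all sequences in $A$ and $B$ for which both sides exist.

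The \emph{rank} $\rk(x)$ of a point of a scattered compact space $K$ is the largest $\xi$ such that $x$ belongs to the derived set $K^{(\xi)}$, and $\rk(K)$ is the largest rank of a point. So $\rk(\om^\alpha+1)=\alpha$, one less than in the convention of \cite{LAT}. An uncountable metrizable compact space is given rank $\om_1$. By the Mazurkiewicz-Sierpi\'nski classification, a countable compact space with a single point of maximal rank $\alpha$ embeds in every metrizable compact space of rank at least $\alpha$. Every non-empty closed subset of a countable compact space is a retract of it.

\begin{definition}
For $\Theta:A\times B\to\R$, let $\lambda(\Theta)\in[0,\infty]$ be the infimum of the numbers $C$ for which there are a reflexive Banach lattice $E$ and vectors $f_s\in B_E$, $g_t\in CB_{E^*}$ with
$$
\langle f_s,g_t\rangle=\Theta(s,t)\qquad(s\in A,\ t\in B).
$$
For $W\con C(\Omega)$, we write $\lambda(W)$ for the value of $\lambda$ at the evaluation map $W\times\Omega\to\R$.
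\end{definition}

The quantity $\lambda$ is homogeneous and subadditive, and it does not change if the variables are interchanged. By the Hahn-Banach theorem, $\lambda(W)\le\sh(W)$, even if $\sh(W)$ is computed in a Banach space containing $C(\Omega)$.

\begin{theorem}[\cite{DFJP,AB}]\label{interpolation}
Let $F$ be a Banach lattice and let $W\con cB_F$ be solid, convex and weakly compact, where $c>0$. There are a reflexive Banach lattice $E$ and an injective lattice homomorphism $\iota:E\to F$ with $W\con\iota(B_E)$ and $\|\iota\|\le c$.
\end{theorem}

The estimate of $\|\iota\|$ follows from the usual statement by renorming $E$ with $\max\{\|y\|,\|\iota y\|/c\}$.

Given vectors $y_i$ and a non-empty finite set $G$ of indices, put $y_G=\frac1{\#G}\sum_{i\in G}y_i$. The next lemma is a form of the weak Banach-Saks property of $L_1$ \cite{Sz}. See \cite{GTX} for related results.

\begin{lemma}\label{average}
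Let $y_i\to y$ weakly in a reflexive Banach lattice $E$, and let $\vep>0$. There is an infinite $N\con\N$ such that every finite $G\con N$ of large enough cardinality satisfies
$$
\big\|\,|y|+|y_G-y|-|y_G|\,\big\|<\vep .
$$
\end{lemma}

\begin{proof}
We may assume that $E$ is separable. Then it is an ideal of $L_1$ of a probability space, with continuous inclusion \cite[Theorem 1.b.14]{LT}. For $w\in E$ we have $0\le|y|+|w|-|y+w|\le2(|y|\wedge|w|)$. By order continuity there is $\delta>0$ such that $2\|\,|y|\wedge|w|\,\|_E<\vep$ whenever $\|w\|_1\le4\delta$.

The sequence $w_i=y_i-y$ is weakly null in $L_1$, hence equi-integrable. Choose $R$ and functions $v_i$ with $|v_i|\le R$ and $\|w_i-v_i\|_1\le\delta$. Along a suitable infinite set $N$, the $v_i$ converge weakly in $L_2$ to some $v$, and $|\int(v_i-v)(v_j-v)|\le\delta^2$ for $i\ne j$. Since $v_i-w_i\to v$ weakly in $L_1$, we have $\|v\|_1\le\delta$. Hence, for $G\con N$,
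$$
\|w_G\|_1\le2\delta+\big(\delta^2+4R^2/\#G\big)^{1/2},
$$
which is at most $4\delta$ when $\#G$ is large.
\end{proof}

The remaining results are needed only in Subsection \ref{general}. A \emph{compact family} on a set $\Gamma$ is a non-empty closed subset of $2^\Gamma$ consisting of finite sets. An example is the family $[\Gamma]^{\le d}$ of sets with at most $d$ elements. An \emph{Eberlein compact} space is one that is homeomorphic to a weakly compact subset of a Banach space.

\begin{theorem}\label{known}
Let $K$ be an Eberlein compact space.
\begin{enumerate}
\item[(a)] {\rm(\cite{Al})} If $K$ is scattered, it is homeomorphic to a compact family.
\item[(b)] {\rm(\cite{M})} $C(K)$ is isomorphic to some $c_0(\Gamma)$ if and only if $K$ embeds in $[\Lambda]^{\le d}$ for some set $\Lambda$ and some $d\in\N$.
\item[(c)] {\rm(\cite{GKL,M})} The conditions in {\rm(b)} hold if $K$ has finite rank and weight less than $\aleph_\om$. They fail for some $K$ of weight $\aleph_\om$ with $K^{(3)}=\emptyset$.
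\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BLT}]\label{families}
Let $|\Gamma|\le\beth_{\om_\om}$ and $d\in\N$. There are compact families $\mc F_0=[\Gamma]^{\le d},\mc F_1,\mc F_2,\dots$ on $\Gamma$ such that, for every sequence $(s_i)$ in $\mc F_j$, there are arbitrarily large finite sets $G\con\N$ with $\bigcup_{i\in G}s_i\in\mc F_{j+1}$.
\end{theorem}

In the terminology of \cite{BLT}, every infinite cardinal below the first Mahlo cardinal has a basis of families, and $\mc F_{j+1}$ is the multiplication of $\mc F_j$ by the Schreier family.

\begin{theorem}[{\cite[0.1 and 1.2(4)]{Sh}}]\label{rgch}
Let $\mu$ be a singular strong limit cardinal and let $|X|\ge\mu$. There are a cardinal $\sigma<\mu$ and subsets $Y_x$ $(x\in X)$ of $X$, each of cardinality less than $\mu$, such that every subset of $X$ of cardinality less than $\mu$ is covered by at most $\sigma$ of them.
\end{theorem}

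\section{Main results}

Given ordinals $\alpha$ and $\beta$, let $r(\alpha,\beta)$ be the supremum of the integers $r\ge0$ for which there are pairs $(u_l,v_l)\in\{(1,\om),(\om,1)\}$, $1\le l\le r$, whose ordinal sums satisfy
\begin{equation}\label{words}
u_r+\dots+u_1\le\alpha,\qquad v_r+\dots+v_1\le\beta .
\end{equation}
This is symmetric in $\alpha$ and $\beta$. If $\alpha=\om\cdot i+n\le\beta=\om\cdot j+m$ with $n,m<\om$, then
\begin{equation}\label{formula}
r(\alpha,\beta)=\begin{cases}
\min\{n,j\}&\text{if }i=0,\\
i+j-1&\text{if }1\le i\le j<\om\text{ and }n=m=0,\\
i+j&\text{if }1\le i\le j<\om\text{ and }n+m>0,\\
\infty&\text{if }i\ge1\text{ and }j\ge\om.
\end{cases}
\end{equation}
Indeed, at most $i$ pairs equal $(\om,1)$ and at most $j$ equal $(1,\om)$. The first and last cases follow by using only $(1,\om)$. In the other two, using $i+j$ pairs forces $n+m>0$, because $u_1$ or $v_1$ is $1$. Using them with $(u_1,v_1)\ne(u_2,v_2)$ gives the sums $(\om\cdot i,\om\cdot j+1)$ or $(\om\cdot i+1,\om\cdot j)$, as we prefer. Finally, $i$ pairs $(\om,1)$, including the pair with $l=1$, together with $j-1$ pairs $(1,\om)$ always satisfy \eqref{words}.

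\begin{theorem}\label{exact}
Let $K$ be a countable compact space of rank $\alpha$, and let $\Omega$ be a metrizable compact space of rank $\beta$. Then
$$
\sup\big\{\sh(W): W\con B_{C(\Omega)}\text{ weakly compact and homeomorphic to }K\big\}=2r(\alpha,\beta)+1 .
$$
If $r(\alpha,\beta)=\infty$, then one of these sets satisfies $\lambda(W)=\infty$, so it is not shellable in any Banach space containing $C(\Omega)$.
\end{theorem}

\subsection{Upper bound}

We start with a way of producing reflexive lattices. A function $\Psi:K\times\Omega\to\R$ will be called \emph{elementary} if
$$
\Psi(s,t)=\begin{cases}\varphi(s)\psi(t)&\text{if }I(s)\cap J(t)=\emptyset,\\0&\text{otherwise,}\end{cases}
$$
where $\varphi\in C(K)$, $\psi\in C(\Omega)$, and $I:K\to[\N]^{\le d}$, $J:\Omega\to[\N]^{\le d}$ are continuous for some $d$.

\begin{proposition}\label{criterion}
Let $\Omega$ be a metrizable compact space and let $K\con C(\Omega)$ be weakly compact. Suppose that there are elementary functions $\Psi_j$ with
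$$
s(t)=\sum_j\Psi_j(s,t),\qquad\sum_j|\Psi_j(s,t)|\le c\qquad(s\in K,\ t\in\Omega).
$$
Suppose also that the second series converges uniformly in each variable when the other one is fixed. Then $\sh(K)\le c$.
\end{proposition}

\begin{proof}
Let $\varphi_j,\psi_j,I_j,J_j$ define $\Psi_j$, and let $(\eta_i)$ be the Rademacher functions on $[0,1]$. Put
$$
f_{s,j}=\varphi_j(s)\prod_{i\in I_j(s)}(1+\eta_i),\qquad g_{t,j}=\psi_j(t)\prod_{i\in J_j(t)}(1-\eta_i).
$$
Then $\int f_{s,j}g_{t,j}=\Psi_j(s,t)$ and $\int|f_{s,j}g_{t,j}|=|\Psi_j(s,t)|$. For fixed $j$, the Riesz products above are non-negative and uniformly bounded, and their Walsh coefficients depend continuously on the parameter. So $f_{s,j}$, $|f_{s,j}|$, $g_{t,j}$ and $|g_{t,j}|$ are weakly continuous $L_2$-valued functions of $s$ or $t$.

On the vector lattice $F_0$ of finitely supported sequences $h=(h_j)$ in $L_2$, consider the lattice seminorm
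$$
\|h\|=\sup_{t\in\Omega}\sum_j\int|h_jg_{t,j}| .
$$
Let $F$ be the Banach lattice obtained by dividing by its kernel and completing. The formula $Th(t)=\sum_j\int h_jg_{t,j}$ defines an operator $T:F\to C(\Omega)$ with $\|T\|\le1$.

Let $A$ be the set of $h\in F_0$ for which there is $s\in K$ with $|h_j|\le|f_{s,j}|$ for all $j$, and let $W$ be its closed convex hull in $F$. Since $A$ is solid in $F_0$, the set $W$ is solid, and $W\con cB_F$. For fixed $s$, uniform convergence in $t$ says that the finite truncations of $(f_{s,j})_j$ form a Cauchy sequence in $F$. Its limit lies in $W$ and is mapped by $T$ to $s$. By Theorem \ref{interpolation} and Krein's theorem, it remains to show that $A$ is relatively weakly compact in $F$.

Let $B$ be the set of sequences $k=(k_j)$ in $L_2$ for which there is $t\in\Omega$ with $|k_j|\le|g_{t,j}|$ for all $j$. The pairing $\sum_j\int h_jk_j$ embeds $F$ isometrically in $\ell_\infty(B)$, so we may use the double limit criterion. Take $h^n\in A$ and $k^m\in B$, with corresponding points $s_n$ and $t_m$. After passing to subsequences, $s_n\to s_\infty$, $t_m\to t_\infty$, and for every $j$ we have $h^n_j\to h^\infty_j$ and $k^m_j\to k^\infty_j$ weakly in $L_2$. Weak continuity gives $|h_j^\infty|\le|f_{s_\infty,j}|$ and $|k_j^\infty|\le|g_{t_\infty,j}|$. Therefore
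$$
\Big|\int h_j^nk_j^m\Big|\le|\Psi_j(s_n,t_m)|\qquad(n,m\in\N\cup\{\infty\}).
$$
By the hypothesis, a limit in either index, with the other one fixed in $\N\cup\{\infty\}$, can be taken term by term in $\sum_j\int h_j^nk_j^m$. So both iterated limits equal $\sum_j\int h_j^\infty k_j^\infty$.
\end{proof}

\begin{proposition}\label{upper}
Let $\Omega$ be a metrizable compact space of rank $\beta$, and let $K\con B_{C(\Omega)}$ be a countable weakly compact set of rank $\alpha$. Then $\sh(K)\le2r(\alpha,\beta)+1$.
\end{proposition}

\begin{proof}
Assume that $r=r(\alpha,\beta)$ is finite, and write $\Theta(s,t)=s(t)$. Call a finite clopen partition of a countable compact space \emph{pointed} if each cell has exactly one point of maximal rank. Any cell has only finitely many such points, so every finite clopen partition has a pointed refinement.

Let $(\mc P_k)_{k\ge0}$ be successively finer pointed partitions of $K$ whose meshes, in a compatible metric, tend to $0$. Let $a_ks$ be the point of maximal rank in the cell of $\mc P_k$ that contains $s$. Then $a_ks=s$ for large $k$, and
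\begin{equation}\label{drop}
\text{for }k<l,\text{ either }a_ls=a_ks\text{ or }\rk(a_ls)<\rk(a_ks).
\end{equation}

If $\Omega$ is uncountable, then $\alpha=r$, and we use the expansion
$$
\Theta(s,t)=\Theta(a_0s,t)+\sum_{k\ge1}\big(\Theta(a_ks,t)-\Theta(a_{k-1}s,t)\big).
$$
The $k$-th term splits along the cells of $\mc P_k$ into elementary functions with $I=J=\emptyset$. For fixed $s$, at most $r$ indices $k\ge1$ contribute. For fixed $t$, the absolute values of the terms beyond $k$ add up to at most $r$ times the largest oscillation of $\Theta(\cdot,t)$ on a cell of $\mc P_k$. So Proposition \ref{criterion} applies with $c=2r+1$.

Suppose now that $\Omega$ is countable, and fix $\vep>0$. Take partitions $\mc Q_k$ of $\Omega$, with maps $b_k$, of the same kind. We choose both sequences recursively so that, for $k\ge2$, the oscillation of $\Theta(\cdot,y)$ on each cell of $\mc P_{k-1}$ is at most $\vep2^{-k}$ for all $y$ in the finite set $b_{k-2}(\Omega)$, and so that the same holds with the roles of $K$ and $\Omega$ interchanged. Put
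\begin{gather*}
I(s)=\{0,1\}\cup\{k\ge2:a_ks\ne a_{k-2}s\},\\
J(t)=\{0,1\}\cup\{k\ge2:b_kt\ne b_{k-2}t\},
\end{gather*}
and $D=D(s,t)=I(s)\cap J(t)$. These sets are finite. We have $\Theta=\sum_{k\ge0}\Delta_k$, where
$$
\Delta_0(s,t)=\Theta(a_0s,b_0t),\qquad\Delta_k(s,t)=\Theta(a_ks,b_kt)-\Theta(a_{k-1}s,b_{k-1}t).
$$
If $k\notin J(t)$, then $b_kt=b_{k-1}t=b_{k-2}t$, while $a_ks$ and $a_{k-1}s$ lie in one cell of $\mc P_{k-1}$. The case $k\notin I(s)$ is symmetric. Hence
\begin{equation}\label{small}
|\Delta_k(s,t)|\le\vep2^{-k}\qquad\text{if }k\notin D(s,t).
\end{equation}

Define the \emph{level} of a point $x$ by $\lv(x)=\xi$, where $\rk(x)=\om\cdot\xi+n$ and $n<\om$. For fixed $(s,t)$ we select some elements of $D$, called \emph{cuts}. The first cut is $0$. If $\tau$ is a cut, the next one is the least $k\in D$, $k>\tau$, if there is any, such that
$$
a_ks\ne a_\tau s,\qquad b_kt\ne b_\tau t,\qquad\big(\lv(a_ks),\lv(b_kt)\big)\ne\big(\lv(a_\tau s),\lv(b_\tau t)\big).
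$$
From one cut to the next, both ranks and at least one level decrease. That is, $\rk(a_ks)+u\le\rk(a_\tau s)$ and $\rk(b_kt)+v\le\rk(b_\tau t)$ for some $(u,v)\in\{(1,\om),(\om,1)\}$. So there are at most $r$ non-zero cuts. They divide $D$ into at most $r+1$ consecutive \emph{blocks}, each beginning with a cut. Define
$$
\Phi_k(s,t)=\begin{cases}
\Delta_k(s,t)&\text{if }k\notin D,\\
\sum_{l\in H}\Delta_l(s,t)&\text{if $k$ is the last element of a block }H,\\
0&\text{otherwise.}
\end{cases}
$$
Then $\Theta=\sum_k\Phi_k$. The sum of the $\Delta_l$ over an interval of integers has absolute value at most $2$, and at most $1$ if the interval starts at $0$. Together with \eqref{small}, this gives
$$
\sum_k|\Phi_k(s,t)|\le2r+1+2\vep .
$$
Moreover, $|\Phi_k(s,t)|\le\vep2^{-k}$ as soon as $k>\max I(s)$ or $k>\max J(t)$. So the series converges uniformly in each variable separately.

\begin{claim}
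For $U\in\mc P_{k+1}$ and $V\in\mc Q_{k+1}$, the function $\chi_{U\times V}\Phi_k$ is elementary.
\end{claim}

\begin{proof}[Proof of Claim]
The set $D\cap[0,k+1]$, the cuts in it, and $\Delta_0,\dots,\Delta_k$ do not depend on $(s,t)\in U\times V$. So $\Phi_k$ is constant on $U\times V$, unless $k\in D$ and $k+1\notin D$. In that case let $\tau$ be the last cut not exceeding $k$, and put
\begin{align*}
I^*(s)&=\{l\in I(s):l\ge k+2,\ \lv(a_ls)=\lv(a_\tau s)\}&&(s\in U),\\
J^*(t)&=\{l\in J(t):l\ge k+2,\ \lv(b_lt)=\lv(b_\tau t)\}&&(t\in V).
\end{align*}
Let these sets be empty outside $U$ and $V$. By \eqref{drop}, every $l\in D$ with $l\ge k+2$ satisfies $a_ls\ne a_\tau s$ and $b_lt\ne b_\tau t$. So if the block of $k$ has a next element, this element lies in $I^*(s)\cap J^*(t)$, since it is not a cut. Conversely, if $l\in I^*(s)\cap J^*(t)$, then both levels are constant on $[\tau,l]$, so $l$ is in the block of $k$. Thus, on $U\times V$, the function $\Phi_k$ is a constant where $I^*(s)\cap J^*(t)=\emptyset$, and it vanishes elsewhere.

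Whether $l\in I^*(s)$ depends on $s$ in a locally constant way, so $I^*$ is continuous. The point $a_\tau s$ is the same for all $s\in U$. If its rank is $\om\cdot\xi+n$, then $(a_ls)_{l\ge\tau}$ changes value at most $n$ times while remaining at level $\xi$. Hence $\#I^*(s)\le2n$. The same reasoning applies to $J^*$.
\end{proof}

Proposition \ref{criterion}, applied to the functions $\chi_{U\times V}\Phi_k$, gives $\sh(K)\le2r+1+2\vep$.
\end{proof}

\subsection{Lower bound}

Let $\mathfrak S=\{G\con\N:\#G=\min G\}$ be the Schreier barrier. For $u=(u_1,\dots,u_r)\in\{1,\om\}^r$, let $\mc A_u$ be the family of all initial segments of the sets $s_1\cup\dots\cup s_r$, where $\max s_l<\min s_{l+1}$, $s_l$ is a singleton if $u_l=1$, and $s_l\in\mathfrak S$ if $u_l=\om$. This is a well-founded tree, and hence a compact family. Downward induction on $l$ shows that $s_1\cup\dots\cup s_l$ has rank $u_r+\dots+u_{l+1}$. The empty set is the only point of maximal rank, and $\rk(\mc A_u)=u_r+\dots+u_1$.

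Each $s\in\mc A_u$ determines its pieces $s_1,\dots,s_r$, where the final ones may be incomplete or empty. For $u,v\in\{1,\om\}^r$ define
$$
\Theta_{u,v}(s,t)=(-1)^{\#\{l\,:\,s_l\cap t_l\ne\emptyset\}}\qquad(s\in\mc A_u,\ t\in\mc A_v).
$$
For fixed $t\neq\emptyset$ this depends only on $s\cap[1,\max t]$, and symmetrically, so $\Theta_{u,v}$ is separately continuous. When all pairs $(u_l,v_l)$ equal $(1,\om)$, it is essentially the function used in \cite{LAT}.

\begin{proposition}\label{lower}
If $(u_l,v_l)\in\{(1,\om),(\om,1)\}$ for $1\le l\le r$, then $\lambda(\Theta_{u,v})\ge2r+1$.
\end{proposition}

\begin{proof}
Let $f_s\in B_E$ and $g_t\in CB_{E^*}$ satisfy $\langle f_s,g_t\rangle=\Theta_{u,v}(s,t)$. Fix a non-principal ultrafilter $\mc U$ on $\N$. Keep $f_s$ for maximal $s$, and recursively redefine the other $f_s$ as the weak limit of $f_{s\cup\{i\}}$ along $\mc U$. Then do the same with the $g_t$. By separate continuity, the identity $\langle f_s,g_t\rangle=\Theta_{u,v}(s,t)$ is preserved.

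The weak topology on the ball of the closed span of the $f_s$ is given by a metric $d$. Choose $N=\{n_1<n_2<\cdots\}$ such that $d(f_{s\cup\{n_k\}},f_s)<2^{-k}$ for all non-maximal $s\in\mc A_u$ contained in $\{n_1,\dots,n_{k-1}\}$, and likewise for the $g_t$. For sets contained in $N$, it follows that
\begin{equation}\label{weak}
f_{s\cup G}\to f_s\quad\text{and}\quad g_{t\cup G}\to g_t\quad\text{weakly as }\min G\to\infty .
\end{equation}

Suppose that $G_1,\dots,G_l\in\mathfrak S$ are successive subsets of $N$. Let $y$ be the average of the vectors $f_{s_1\cup\dots\cup s_l}$, where $s_j=G_j$ if $u_j=\om$, and $s_j$ ranges over the singletons of $G_j$ if $u_j=1$. Define $y^*$ from $v$ and the $g_t$ in the same way. Given $\vep>0$, we show by induction on $l\le r$ that the sets can be chosen with
\begin{equation}\label{growth}
\langle|y|,|y^*|\rangle>2l+1-\vep .
\end{equation}
The left side is at most $C$, so this will finish the proof.

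For $l=0$ we have $\langle f_\emptyset,g_\emptyset\rangle=1$. Assume \eqref{growth} for some $l<r$. Suppose that $(u_{l+1},v_{l+1})=(1,\om)$; in the other case we interchange $E$ and $E^*$. For large $i\in N$, let $y_i$ be obtained from $y$ by replacing each $f_s$ with $f_{s\cup\{i\}}$. Then $y_i\to y$ weakly. By Lemma \ref{average}, there are subsets $H_m\in\mathfrak S$ of $N$ with $\min H_m\to\infty$ and
$$
\big\|\,|y|+|y_{H_m}-y|-|y_{H_m}|\,\big\|\to0 .
$$
Let $y_m^*$ be obtained from $y^*$ by replacing each $g_t$ with $g_{t\cup H_m}$. Then $y_m^*\to y^*$ weakly by \eqref{weak}, and
$$
\langle y,y_m^*\rangle=(-1)^l,\qquad\langle y_{H_m},y_m^*\rangle=(-1)^{l+1}.
$$
The continuous seminorm $g\mapsto\langle|y|,|g|\rangle$ is weakly lower semicontinuous. Hence
\begin{align*}
\liminf_m\langle|y_{H_m}|,|y_m^*|\rangle&\ge\liminf_m\big(\langle|y|,|y_m^*|\rangle+|\langle y_{H_m}-y,y_m^*\rangle|\big)\\
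&\ge\langle|y|,|y^*|\rangle+2 .
\end{align*}
So we can take $G_{l+1}=H_m$ for a large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
One inequality is Proposition \ref{upper}. For the other, we first find countable closed sets $K_0\con K$ and $\Omega_0\con\Omega$, and a separately continuous $\Theta:K_0\times\Omega_0\to\{-1,1\}$ with $\lambda(\Theta)\ge2r(\alpha,\beta)+1$.

If $r(\alpha,\beta)$ is finite, take $u,v$ of that length satisfying \eqref{words}. Embed $\mc A_u$ in $K$ and $\mc A_v$ in $\Omega$, and use $\Theta_{u,v}$. If it is infinite, suppose that $\alpha\ge\om$ and $\beta\ge\om^2$, the other case being symmetric. Let $u^r=(1,\dots,1)$ and $v^r=(\om,\dots,\om)$ have length $r$. The one-point compactifications $K_0$ of $\bigsqcup_r\mc A_{u^r}$ and $\Omega_0$ of $\bigsqcup_r\mc A_{v^r}$ have ranks $\om$ and $\om^2$, and they embed in $K$ and $\Omega$. Let $\Theta=\Theta_{u^r,v^r}$ on $\mc A_{u^r}\times\mc A_{v^r}$, and $\Theta=1$ elsewhere.

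Now take a retraction $R:K\to K_0$, a norm-one linear extension operator $S:C(\Omega_0)\to C(\Omega)$ given by Borsuk's theorem, and an embedding $h:K\to[0,1]$. For $0<\vep<1/2$, the map
$$
s\mapsto(1-\vep)S\big(\Theta(Rs,\cdot)\big)+\vep h(s)\chi_\Omega
$$
is weakly continuous from $K$ into $B_{C(\Omega)}$. It is injective, because the value at any point of $\Omega_0$ determines $h(s)$. Its range $W$ satisfies $\sh(W)\ge\lambda(W)\ge(1-\vep)\lambda(\Theta)-\vep$.
\end{proof}

In particular, Talagrand's question has the following answer in every separable $C(\Omega)$.

\begin{corollary}
Let $\Omega$ be a metrizable compact space of infinite rank $\beta$. The least ordinal homeomorphic to a non-shellable weakly compact subset of $C(\Omega)$ is $\om^{\om^2}+1$ if $\beta<\om^2$, and $\om^\om+1$ otherwise. For weakly compact sets of rank $n<\om$ in the unit ball of $C[0,1]$, the best bound for $\sh$ is $2n+1$. \qed
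\end{corollary}

The number $2n+1$ is also the Banach-Mazur distance from $C(\om^n+1)$ to $c_0$ for $n\ge1$ \cite{CG}.

\subsection{Arbitrary weakly compact sets}\label{general}

\begin{theorem}\label{classification}
For an Eberlein compact space $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C(K)$ is isomorphic to $c_0(\Gamma)$ for some set $\Gamma$.
\item[(b)] Every weakly compact subset of a Banach space that is homeomorphic to $K$ is shellable.
\item[(c)] Every weakly compact operator into $C(K)$ factors through a reflexive Banach lattice.
\item[(d)] Every weakly compact subset of $C(K)$ is shellable.
\item[(e)] $\lambda(L)<\infty$ for every weakly compact $L\con C(K)$.
\end{enumerate}
If they fail, there are counterexamples to {\rm(b)} and {\rm(d)} that remain non-shellable in every larger Banach space.
\end{theorem}

The main implication is (e)$\Rightarrow$(a). Condition (e) makes sense for every compact space and passes to continuous images. It also gives a uniform bound for $\lambda$ on the weakly compact subsets of $B_{C(K)}$. Indeed, if such sets had $\lambda(L_n)>n^2$, then $\{0\}\cup\bigcup_nn^{-1}L_n$ would violate (e).

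\begin{definition}
Let $\kappa$ be an infinite cardinal. A compact family $K$ on $\Gamma$ is \emph{$\kappa$-narrow} if there are an integer $N$ and a partition of $\Gamma$ into classes of cardinality at most $\kappa$ such that each member of $K$ meets at most $N$ classes. For $A\con\Gamma$, we write $K[A]=\{q\cap A:q\in K\}$.
\end{definition}

Fix a compact family $K$ on $\Gamma$, an infinite cardinal $\kappa$, and a regular cardinal $\vartheta$ so large that the finitely iterated power sets of $\Gamma\cup\kappa\cup\R$ belong to $H(\vartheta)$. For $z\in H(\vartheta)$, a \emph{$(\kappa,z)$-model} is an elementary submodel $M$ of $H(\vartheta)$, of cardinality less than $\vartheta$, such that $\kappa\cup\{\kappa,\Gamma,K,z\}\con M$ and $M$ is the union of a $\con$-increasing transfinite sequence of its own elements. A \emph{$(\kappa,z)$-chain} is a finite sequence $(M_1,\dots,M_n)$ of such models with $M_l\in M_k$ for $l<k$. We do not require $M_l\con M_k$. The chain \emph{splits} $p\in K$ if there are points
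\begin{equation}\label{split}
x_k\in(p\cap M_k)\setminus(M_1\cup\dots\cup M_{k-1})\qquad(1\le k\le n).
\end{equation}

We shall use the following \emph{copying property}. Suppose that a finite set $s\con\Gamma$, listed in some order, satisfies in $H(\vartheta)$ a formula with parameters in a model $M$. Then there are injections $e_i:s\to\Gamma$, $i\in\N$, that fix $s\cap M$ pointwise, such that the sets $e_i(s\setminus M)$ are pairwise disjoint and each image list satisfies the same formula. Indeed, if $e_1,\dots,e_i$ have ranges in $M$, then $s\setminus M$ avoids the union of these ranges, which is an element of $M$. Elementarity then gives $e_{i+1}$ with range in $M$.

Note that $e_i(q)\to q\cap M$ for each $q\con s$. In particular,
\begin{equation}\label{root}
p\in K^{(j)},\ j<\om,\ p\not\con M\quad\Longrightarrow\quad p\cap M\in K^{(j+1)} .
\end{equation}

\begin{lemma}\label{chains}
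If $K$ has finite rank and is not $\kappa$-narrow, then for all $n$ and $z$ there is a $(\kappa,z)$-chain of length $n$ that splits a member of $K$.
\end{lemma}

\begin{proof}
We first prove the following by induction on $|A|$. Given $A\con\Gamma$ and a chain $\mathbf M$, possibly empty, there is a linearly ordered partition of $A$ into classes of cardinality at most $\kappa$ with this property: for each class $B$, the chain $\mathbf M$ can be prolonged by finitely many models, possibly none, whose union misses $B$ and contains all earlier classes.

If $|A|\le\kappa$, use one class. Otherwise take a continuous increasing sequence $(N_\xi)_{\xi<|A|}$ of elementary submodels of cardinality less than $|A|$ that covers $A$, with $N_\xi\in N_{\xi+1}$ and $\kappa\cup\{\kappa,\Gamma,K,z,\mathbf M\}\con N_0$. For limit $\xi>0$, the sequence $(\mathbf M,N_\xi)$ is a chain. Apply the induction hypothesis to $A\cap N_\om$ with $\mathbf M$, and to each $(A\cap N_{\xi+\om})\setminus N_\xi$ with $(\mathbf M,N_\xi)$. Listing the resulting partitions in the order of $\xi$ proves the statement.

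Take this partition for $A=\Gamma$ and the empty chain, and suppose that no chain of length $n$ splits a member of $K$. Let $K^{(h)}=\emptyset$. We show by induction on $j\le h$ that each $p\in K^{(h-j)}$ meets at most $n^j$ classes. This is vacuous for $j=0$. For $j\ge1$ and $p\neq\emptyset$, let $B$ be the last class that meets $p$. The models associated with $B$ cover $p\setminus B$ and miss $B$. Discard those that contain no point of $p$ outside the preceding ones. The remaining models still cover $p\setminus B$ and form a chain that splits $p$, so there are at most $n-1$ of them. By \eqref{root}, $p$ meets at most $1+(n-1)n^{j-1}\le n^j$ classes. Thus $K$ is $\kappa$-narrow, a contradiction.
\end{proof}

\begin{lemma}\label{smallnarrow}
Let $K$ be a compact family of finite rank on a set $\Gamma$ with $|\Gamma|\le\beth_{\om_\om}$. If $K$ satisfies {\rm(e)}, then it is $\aleph_0$-narrow.
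\end{lemma}

\begin{proof}
Choose $C$ with $\lambda(L)<C$ for all weakly compact $L\con B_{C(K)}$, and fix an integer $n>2C$. For each $d\in\N$ we make the following choices. Take $\mc F_0=[\Gamma]^{\le d},\dots,\mc F_n$ from Theorem \ref{families}, and let $L\con C(K)$ consist of the functions
$$
q\mapsto\phi(q\cap s),\qquad s\in\mc F_n,\quad\phi:2^s\to\{-1,1\}.
$$
This set is pointwise compact, hence weakly compact. Indeed, a net of pairs $(s_i,\phi_i)$ has a subnet along which $s_i\to s\in\mc F_n$, $s\con s_i$, and the restriction of $\phi_i$ to $2^s$ is a fixed $\phi$. For each $q\in K$, eventually $q\cap s_i=q\cap s$.

Choose a reflexive Banach lattice $E$ and vectors $f_q\in B_E$, $g_t\in CB_{E^*}$ with $\langle f_q,g_t\rangle=t(q)$ for $q\in K$ and $t\in L$. In this proof, a \emph{measure} is a finitely supported signed measure with rational weights. For a finite list $(\nu_S)_S$ of measures on $K$, put
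$$
\rho\big((\nu_S)_S\big)=\inf\Big\{\Big\|\sum_S|y^S|\Big\|:y^S\in E,\ \langle y^S,g_t\rangle=\int t\,d\nu_S\text{ for all }t\in L\Big\}.
$$
Then $\rho(\delta_q)\le1$ for $q\in K$, and
\begin{equation}\label{rho}
\sum_S\Big|\int t\,d\nu_S\Big|\le C\rho\big((\nu_S)_S\big)\qquad(t\in L).
\end{equation}

Let $z$ be the sequence, indexed by $d$, of the tuples $(\mc F_0,\dots,\mc F_n,\rho)$. Suppose that $K$ is not $\aleph_0$-narrow. By Lemma \ref{chains}, some $(\aleph_0,z)$-chain $(M_1,\dots,M_n)$ splits some $p\in K$. From now on we use the objects corresponding to $d=\#p$.

If $e$ is a map between subsets of $\Gamma$, let $e\nu$ be the image of the measure $\nu$ under $q\mapsto e(q)$. Let $R_l\nu$ be its image under $q\mapsto q\cap M_l$. The operators $R_l$ commute. For $0\le k\le n$ and $S\con\{k+1,\dots,n\}$, define integer-valued measures on $2^p$ by
$$
m_S^k=\prod_{l\in S}(\mathrm{Id}-R_l)\prod_{k<l\le n,\ l\notin S}R_l\;\delta_p .
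$$

\begin{claim}
For each $0\le k\le n$ there are $s\in\mc F_{n-k}$, a map $\pi:s\to p$, and measures $\nu_S$ on $\{q\in K:q\con s\}$, indexed by $S\con\{k+1,\dots,n\}$, such that
\begin{enumerate}
\item[(i)] for $\gamma\in s$ and $l\le k$, we have $\gamma\in M_l$ if and only if $\pi(\gamma)\in M_l$;
\item[(ii)] $\pi\nu_S=m_S^k$ for all $S$;
\item[(iii)] $\rho((\nu_S)_S)<2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
For $k=n$, take $s=p$, the identity map, and $\delta_p$. Suppose that the objects are given for some $k\ge1$, and choose a rational $c$ with $\rho((\nu_S)_S)<c<2$. The model $M_k$ contains $K$, $\mc F_{n-k}$, $\rho$, $c$, $M_1,\dots,M_{k-1}$, and the finite pattern of rational weights of the $\nu_S$. So the copying property for $M_k$ gives injections $e_i:s\to\Gamma$ that preserve membership and non-membership in each $M_l$, $l<k$, and satisfy
$$
e_i(s)\in\mc F_{n-k},\qquad\operatorname{supp}(e_i\nu_S)\con K,\qquad\rho\big((e_i\nu_S)_S\big)<c .
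$$
Choose vectors $y_i^S$ witnessing the last inequality. After passing to a subsequence, $y_i^S\to y^S$ weakly for each $S$. Since $e_i(q)\to q\cap M_k$, the measure $R_k\nu_S$ is supported by $K$, and $\langle y^S,g_t\rangle=\int t\,d(R_k\nu_S)$ for $t\in L$.

Apply Lemma \ref{average} successively to the finitely many sequences $(y_i^S)_i$, with $\vep<2^{-n}(2-c)$. Then apply Theorem \ref{families} to the sets $e_i(s)$ along the final subsequence. We obtain a finite set $G$ such that $s'=\bigcup_{i\in G}e_i(s)\in\mc F_{n-k+1}$ and
$$
\Big\|\sum_S\big(|y^S|+|y_G^S-y^S|\big)\Big\|\le\Big\|\sum_S|y_G^S|\Big\|+2^n\vep\le c+2^n\vep<2 .
$$
Put
$$
\nu'_S=R_k\nu_S,\qquad\nu'_{S\cup\{k\}}=\frac1{\#G}\sum_{i\in G}e_i\nu_S-R_k\nu_S,\qquad\pi'(e_i(\gamma))=\pi(\gamma).
$$
The map $\pi':s'\to p$ is well defined, because the sets $e_i(s)$ overlap only in $s\cap M_k$, which is fixed pointwise. Condition (i) for $k-1$ holds by the choice of the $e_i$, and (iii) is the estimate above. Finally, $\pi'e_i\nu_S=m_S^k$, and (i) for $l=k$ gives $\pi'R_k\nu_S=R_km_S^k$. This is (ii) for $k-1$.
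\end{proof}

Take $k=0$. For every $\phi:2^p\to\{-1,1\}$, the function $q\mapsto\phi(\pi(q\cap s))$ belongs to $L$. By \eqref{rho},
\begin{equation}\label{signs}
\sum_{S\con\{1,\dots,n\}}\Big|\int\phi\,dm_S^0\Big|\le2C .
\end{equation}
Let $x_k$ be as in \eqref{split}, and put $S_k=\{l:x_k\notin M_l\}$. These $n$ sets are distinct, since $k$ is the least index outside $S_k$. The operator $R_l$ preserves the mass of $\{q:x_k\in q\}$ if $l\notin S_k$, and makes it zero if $l\in S_k$. So $m_{S_k}^0$ gives this set mass $1$, and it is a non-zero integer-valued measure. If the values of $\phi$ are independent random signs, the expectation of $|\int\phi\,dm_{S_k}^0|$ is therefore at least $1$. Now \eqref{signs} gives $n\le2C$, a contradiction.
\end{proof}

The next lemma removes the restriction on the cardinality.

\begin{lemma}\label{reflection}
Let $K$ be a compact family of finite rank on $\Gamma$, and let $\kappa=\beth_{\om_\om}$. If $K[A]$ is $\aleph_0$-narrow for every $A\con\Gamma$ with $|A|\le\kappa$, then $K$ is $\aleph_0$-narrow.
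\end{lemma}

\begin{proof}
One bound $N$ works for all these families $K[A]$, since otherwise a countable union of sets $A$ would be a counterexample. It is therefore enough to show that $K$ is $\kappa$-narrow, as each class of the partition can then be subdivided. Suppose that it is not. By Lemma \ref{chains}, there are a $(\kappa,\emptyset)$-chain $(M_1,\dots,M_n)$ with $n>N$, and $p\in K$, $x_1,\dots,x_n$ as in \eqref{split}.

\begin{claim}
There are infinite cardinals $\sigma<\mu<\kappa$, with $\mu$ a limit cardinal, such that for each $k$, every subset of $M_k$ of cardinality less than $\mu$ is covered by at most $\sigma$ elements of $M_k$, each of cardinality less than $\mu$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $M_k$ as an increasing union $\bigcup_{\xi<\theta_k}X_\xi^k$, where $\theta_k$ is regular and $\kappa\con X_\xi^k\in M_k$. Choose $j<\om$ with $\om_j\notin\{\theta_1,\dots,\theta_n\}$, and put $\mu=\beth_{\om_j}$. Apply Theorem \ref{rgch} to $X_\xi^k$, obtaining $\sigma_\xi^k<\mu$ and a family $(Y_x)$. By elementarity the family can be chosen in $M_k$. Then every $Y_x$ belongs to $M_k$, because $X_\xi^k\con M_k$.

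Since $\theta_k\ne\operatorname{cf}\mu$, the cardinals $\sigma_\xi^k$ are bounded below $\mu$ on a cofinal set of indices $\xi$. We keep only those indices. If $\theta_k\ge\mu$, a subset of $M_k$ of cardinality less than $\mu$ lies in a single $X_\xi^k$. Otherwise it is covered by $\theta_k<\mu$ of them. So it suffices to take an infinite $\sigma<\mu$ above these $n$ bounds and above those $\theta_k$ that are less than $\mu$.
\end{proof}

Call $\mc E\con\Gamma^n$ \emph{$k$-wide} if, for every partition of $\Gamma$ into classes of cardinality at most $\sigma$, there is $y\in\mc E$ with $y_{k+1},\dots,y_n$ in distinct classes. Any $\sigma$ such partitions have a common coarsening of the same kind. Hence, if a union of $\sigma$ sets is $k$-wide, so is one of them.

For $0\le k<n$, let $\mc D_k$ be the set of $y\in\Gamma^n$ whose entries lie in a single member of $K$ and satisfy
$$
y_l\in M_l,\qquad y_{l+1},\dots,y_n\notin M_l\qquad(1\le l\le k).
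$$
For $k\ge1$ we have $\mc D_k\con\mc D_{k-1}\in M_k$. By downward induction we construct $k$-wide sets $\mc E_k\con\mc D_k$ of cardinality less than $\mu$, starting with $\mc E_{n-1}=\{(x_1,\dots,x_n)\}$.

Let $\mc E_k$ be given, with $k\ge1$. By the Claim, after passing to a $k$-wide subset we may assume that the $k$-th entries of its members all lie in one set $Y\in M_k$, with $Y\con\Gamma$ and $|Y|<\mu$. Put $\theta=\max\{|\mc E_k|,|Y|,\sigma\}$. Let $\mathfrak C$ be the collection of all $k$-wide sets $\mc E\con\mc D_{k-1}$ of cardinality at most $\theta$ whose $k$-th entries lie in $Y$. Then $\mathfrak C\in M_k$ and $\mc E_k\in\mathfrak C$. Define the \emph{tail} of $\mc E$ as $\{y_l:y\in\mc E,\ l>k\}$. The tail of $\mc E_k$ is non-empty and misses $M_k$.

Choose in $M_k$ a maximal subcollection of $\mathfrak C$ with pairwise disjoint tails. If it had at most $\theta$ members, the union of their tails would be an element of $M_k$ of cardinality at most $\kappa$, hence a subset of $M_k$. Then $\mc E_k$ could be added, contradicting maximality. So there are $\theta^+$ members of $\mathfrak C$ with pairwise disjoint tails. Let $\mc E_{k-1}$ be their union, which has cardinality $\theta^+<\mu$. Given a partition as above, the union of the classes that meet $Y$ has cardinality at most $\theta$, so it misses one of these tails. The corresponding $k$-wide set contains a $y$ with $y_k,\dots,y_n$ in distinct classes. Thus $\mc E_{k-1}$ is $(k-1)$-wide.

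Finally, let $A$ be the set of all entries of members of $\mc E_0$. Then $|A|<\kappa$, and for every partition of $A$ into countable classes, some member of $K[A]$ meets at least $n>N$ classes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Assume (a). The solid hull of a weakly compact subset of $c_0(\Gamma)$ is bounded and pointwise compact, hence weakly compact. By Krein's theorem and Theorem \ref{interpolation}, every weakly compact operator $T:X\to C(K)$ satisfies $T(B_X)\con\iota(B_E)$ for some injective operator $\iota$ defined on a reflexive Banach lattice $E$. So $T=\iota S$ with $S=\iota^{-1}T$ bounded, which is (c).

For (b) we use the duality argument of \cite{LAT}. If $K\con X$ is weakly compact, the restriction operator $X^*\to C(K)$ is weakly compact. Factor it as $\iota S$ as above. The bounded set $\{\iota^*\delta_x:x\in K\}$ has dense span in $E^*$, because $\iota$ is injective and $E$ is reflexive. Since $S^*\iota^*\delta_x=x$, the operator $S^*$ maps $E^*$ into $X$, and $K$ is shellable.

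Condition (c) implies (d), as we see by factoring the natural operator $\ell_1(L)\to C(K)$ for a weakly compact set $L\con C(K)$. Suppose next that (e) fails, with $\lambda(L)=\infty$. Then $L$ is not shellable in any space containing $C(K)$. Realize $K$ as a weakly compact subset of a space $X$. The set $\{(x,\delta_x|_L):x\in K\}\con X\oplus C(L)$ is a weakly compact copy of $K$. If it were shellable in some larger space, extending the evaluations at the points of $L$ would give $\lambda(L)<\infty$. So each of (b) and (d) implies (e), and the last assertion of the theorem will follow once (e)$\Rightarrow$(a) is proved.

Assume (e). By Theorem \ref{exact} with $\alpha=\om^2$, the space $K$ has no metrizable continuous image of infinite rank. In particular it does not map onto $[0,1]$, so it is scattered. By Theorem \ref{known}(a), we may regard it as a compact family on a set $\Gamma$. By the Eberlein-\v Smulian theorem, each point of $K^{(j+1)}$ is the limit of a sequence of distinct points of $K^{(j)}$. If $K$ had infinite rank, we could therefore find a countable $A\con\Gamma$ such that $\{q\in K:q\con A\}$ has infinite rank. Then so would the countable continuous image $K[A]$. Hence $\rk(K)<h$ for some $h\in\N$.

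Each $K[A]$ is a continuous image of $K$, so it satisfies (e) and has rank less than $h$. By Lemmas \ref{smallnarrow} and \ref{reflection}, there is a partition $\mc B$ of $\Gamma$ into countable classes such that each member of $K$ meets at most $N$ of them. For $B\in\mc B$, the countable compact space $K[B]\cup\{\emptyset\}$ has rank less than $h$, so it admits an embedding $e_B$ into $[\N]^{\le h}\cong\om^h+1$. The map
$$
q\mapsto\bigcup_{B\in\mc B}\{B\}\times\big(e_B(q\cap B)\,\triangle\,e_B(\emptyset)\big)
$$
is a continuous injection of $K$ into $[\mc B\times\N]^{\le2hN}$. Theorem \ref{known}(b) now gives (a).
\end{proof}

Weight and cardinality agree for infinite scattered compact spaces. A compact space of rank at most $1$ is a finite sum of one-point compactifications of discrete sets, so it satisfies (a). Together with Theorem \ref{known}(c), this gives the following.

\begin{corollary}
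A weakly compact set $W$ of finite rank in a Banach space is shellable if $|W|<\aleph_\om$ or if $W^{(2)}=\emptyset$. There is a non-shellable weakly compact set $W$ with $|W|=\aleph_\om$ and $W^{(3)}=\emptyset$. \qed
\end{corollary}

Theorem \ref{classification} also covers $C(\Omega)$ for an arbitrary compact space $\Omega$. A weakly compact set $L\con C(\Omega)$ lies in the canonical copy of $C(K)$, where $K$ is the weakly compact image of $\Omega$ in $C(L)$. Since the counterexamples persist in larger spaces, we obtain the next statement.

\begin{corollary}
All weakly compact subsets of $C(\Omega)$ are shellable if and only if $C(K)$ is isomorphic to some $c_0(\Gamma)$ for every Eberlein continuous image $K$ of $\Omega$. \qed
\end{corollary}

Finally, the lattices of Proposition \ref{criterion} cannot be replaced by spaces with an unconditional basis. If the order of $E$ is given by such a basis and $y_i\to y$ weakly, then $\|\,|y|\wedge|y_i-y|\,\|\to0$, so no averaging is needed in Lemma \ref{average}. For such $E$, the proof of Proposition \ref{lower} works with $u=v=(1,\dots,1)$ and with singletons in place of Schreier sets. Gluing these examples as in the proof of Theorem \ref{exact} gives a weakly compact copy $W$ of $\om^\om+1$ in the unit ball of $C(\om^\om+1)$ that is not shellable by any reflexive space with an unconditional basis. Yet $\sh(W)\le2r(\om,\om)+1=3$.

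\end{document}
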